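\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{An Ore-type Hajnal--Szemer\'edi theorem for Borel graphs and arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A colouring of a graph is equitable if its colour classes are equally large. Kierstead and Kostochka extended the Hajnal--Szemer\'edi theorem on equitable $k$-colourings to finite graphs in which $d(x)+d(y)\le 2k-1$ for every edge $xy$. Bernshteyn and Conley extended it to Borel graphs of maximum degree less than $k$, where size is judged by invariant measures. We prove that the theorem of Bernshteyn and Conley holds under the condition of Kierstead and Kostochka. We also show that invariance is unnecessary: one Borel $k$-colouring can be made exactly equitable for any finitely many atomless measures at once. If $k\ge3$ and there is no $K_{k+1}$, this remains true, off a null set, for degree sums up to $2k$. The proofs combine greedy colouring with the topological method of necklace splitting.
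\end{abstract}
\maketitle

\section{Introduction}
\subsection{Equitable colourings}
A \emph{$k$-colouring} of a graph is a partition of its vertices into $k$ independent sets. A colouring of a finite graph is \emph{equitable} if any two classes differ in size by at most one. Every graph of maximum degree less than $k$ can be $k$-coloured greedily, and a classical theorem says that equitability costs no further colours.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
Every finite graph of maximum degree less than $k$ has an equitable $k$-colouring.
\end{thm}

Kierstead and Kostochka~\cite{kk} proved the \emph{Ore-type} strengthening of Theorem~\ref{hs}: it suffices that
\begin{equation}\label{ore}
d(x)+d(y)\le 2k-1\quad\text{for every edge }xy.
\end{equation}
This allows degrees as large as $2k-2$.

Bernshteyn and Conley~\cite{bc} took Theorem~\ref{hs} in a different direction. A \emph{Borel graph} has a standard Borel space $X$ as its vertex set and a Borel subset of $X^2$ as its edge relation. It is \emph{aperiodic} if all its components are infinite. Two Borel sets of vertices are \emph{equidecomposable} if there is a Borel bijection between them which keeps each vertex in its own component. A Borel colouring is \emph{Borel-equitable} if its classes are pairwise equidecomposable.

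\begin{thm}[Bernshteyn and Conley~\cite{bc}]\label{bcthm}
Every aperiodic Borel graph of maximum degree less than $k$ has a Borel-equitable $k$-colouring.
\end{thm}

Our first result is the Ore-type version of Theorem~\ref{bcthm}.

\begin{thm}\label{borelore}
Let $k\in\N$. Every aperiodic Borel graph satisfying \eqref{ore} has a Borel-equitable $k$-colouring.
\end{thm}

The bound $2k-1$ is best possible, even for acyclic graphs (see Section~\ref{extremal}).

\subsection{Arbitrary measures}
By a \emph{measure} we mean a finite Borel measure on the vertex set. A Borel colouring is \emph{$\mu$-equitable} if all its classes have the same $\mu$-measure. A measure is \emph{invariant} if it gives the same value to any two equidecomposable sets. So the colouring in Theorem~\ref{bcthm} is $\mu$-equitable for every invariant $\mu$. The theorem gives no information about other measures, which may be concentrated on a single class.

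For graphs with no edges, invariance plays no role. Indeed, Lyapunov's theorem~\cite{lyap} splits $X$ into $k$ parts that are equal under any finitely many atomless measures, and Alon's necklace theorem~\cite{alon} does this on an interval with boundedly many cuts. It is natural to ask whether the parts can be taken to be independent sets under the degree condition of Theorem~\ref{hs}. We show that they can, and that \eqref{ore} is again enough.

\begin{thm}\label{several}
Let $k,t\in\N$. Suppose that $G$ is a Borel graph satisfying \eqref{ore} and that $\mu_1,\dots,\mu_t$ are atomless measures. Then $G$ has a Borel $k$-colouring which is $\mu_j$-equitable for every $j\in[t]$.
\end{thm}

No relation between the measures and the graph is assumed. As far as we know, Theorem~\ref{several} is new even for one non-invariant measure and a graph of maximum degree less than $k$.

Now consider degree sums equal to $2k$, the range of Brooks' theorem. For finite graphs and $k\ge3$, Kierstead and Kostochka~\cite{kk} conjectured that the only obstructions to an equitable $k$-colouring are then $K_{k+1}$ and the graphs $K_{m,2k-m}$ with $m$ odd. This extends a conjecture of Chen, Lih and Wu~\cite{clw}. For Borel graphs one has to discard a null set, and Conley, Marks and Tucker-Drob~\cite{cmt} proved Brooks' theorem in this form for an arbitrary measure. We prove the analogue of the Kierstead--Kostochka conjecture for arbitrary finite families of atomless measures.

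\begin{thm}\label{brooks}
Let $k\ge3$ and $t\in\N$. Suppose that $G$ is a $K_{k+1}$-free Borel graph in which $d(x)+d(y)\le2k$ for every edge $xy$, and that $\mu_1,\dots,\mu_t$ are atomless measures. Then there is a Borel union $X'$ of components of $G$, conull for every $\mu_j$, such that $G[X']$ has a Borel $k$-colouring which is $\mu_j$-equitable for every $j\in[t]$.
\end{thm}

The closest earlier result is the second main theorem of~\cite{bc}. It treats a single invariant measure and maximum degree $k$, and it assumes in addition that the average degree is at most $k/5$. Theorem~\ref{brooks} removes all of these restrictions. We make no claim about the finite conjectures.

All three theorems come from one statement, Theorem~\ref{split}. Roughly speaking, it says that any colouring problem which can be solved greedily can also be solved equitably. Its proof uses the configuration space of~\cite{bss,alon}, together with Alon's reduction to a prime number of parts. The main difference is that the pieces of the necklace do not assign colours. They only assign preferences, which are fed to a greedy algorithm. The greedy orders needed for Theorem~\ref{brooks} are built from the one-ended functions of~\cite{cmt}.

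\subsection{Finite graphs with several weights}
Topological methods have been used to split finite graphs fairly into independent sets, for paths by Alishahi and Meunier~\cite{am} and for other sparse graphs by Black, Cetin, Frick, Pacun and Setiabrata~\cite{black}. Our argument gives a result of this type under \eqref{ore}. Its error term is far larger than theirs, but it does not depend on the order of the graph.

\begin{thm}\label{finite}
Let $k,t\in\N$, let $G$ be a finite graph satisfying \eqref{ore}, and let $w_1,\dots,w_t:V(G)\to[0,1]$. Then $G$ has a $k$-colouring in which every class $C$ satisfies
$$\Big|\sum_{x\in C}w_j(x)-\frac1k\sum_{x\in V(G)}w_j(x)\Big|\le(2k)^{k+1}t\quad\text{for all }j\in[t].$$
\end{thm}

\subsection{Organisation of the paper}
Section~\ref{prelim} fixes notation and introduces layerings, our notion of a greedy order. Section~\ref{extremal} discusses the sharpness of the results. In Section~\ref{derive} we state four auxiliary results and deduce Theorems~\ref{borelore}--\ref{brooks} from them. The tools we quote are collected in Section~\ref{tools}. We prove Theorem~\ref{split} in Section~\ref{secsplit} and the other auxiliary results in Section~\ref{seclayer}. Theorem~\ref{finite} is proved in Section~\ref{secfinite}.

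\section{Notation and preliminaries}\label{prelim}
\subsection{Definitions and notation}
All graphs are locally finite, so their components are countable. We write $X$ for the vertex set of a Borel graph $G$. Given $A\subseteq X$, we write $G[A]$ for the subgraph induced by $A$ and $[A]_G$ for the union of the components that meet $A$. If $A$ is Borel then so is $[A]_G$. If $A$ is null for an invariant measure then so is $[A]_G$. An invariant probability measure is \emph{ergodic} if every Borel union of components is null or conull. We set $\N_0:=\N\cup\{0\}$.

Throughout, we fix a Borel injection $\iota:X\to[0,1)$ and order $X$ accordingly. Any choice among finitely many options is made using this order. Such choices are Borel by the Lusin--Novikov theorem~\cite{kechris}.

A family $(\mu^y)_{y\in Y}$ of measures, indexed by a standard Borel space $Y$, is \emph{Borel} if $y\mapsto\mu^y(A)$ is Borel for every Borel set $A$.

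We use the following standard facts.

\begin{fact}\label{basic}
Let $G$ be a Borel graph.
\begin{itemize}
\item[(i)] $G$ has a Borel maximal independent set and a Borel colouring with countably many colours. If its maximum degree is less than $k$, it has a Borel $k$-colouring.
\item[(ii)] Every Borel family of finite connected sets of vertices has a Borel maximal subfamily of pairwise disjoint sets.
\item[(iii)] Any Borel sets $A,B\subseteq X$ have equidecomposable Borel subsets $A'\subseteq A$ and $B'\subseteq B$ such that no component meets both $A\setminus A'$ and $B\setminus B'$.
\end{itemize}
\end{fact}

Part (i) is from~\cite{kst}, and (ii) can be found in~\cite{km}. For (iii), the Feldman--Moore theorem gives Borel bijections $\gamma_1,\gamma_2,\dots$ of $X$ such that the component of each $x$ is $\{\gamma_n(x):n\in\N\}$. At step $n$, match each unmatched $x\in A$ to $\gamma_n(x)$ if the latter is an unmatched vertex of $B$.

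We also need the ergodic decomposition theorem of Farrell and Varadarajan (see~\cite{km}).

\begin{thm}\label{ergodic}
Suppose that a Borel graph $G$ has an invariant probability measure. Then its ergodic invariant probability measures form a standard Borel space $Y$ and a Borel family, and every invariant probability measure is an average of members of $Y$. Moreover, there is a Borel map $\pi:X\to Y$, constant on components, such that $\nu(\pi^{-1}(\nu))=1$ for all $\nu\in Y$.
\end{thm}

\subsection{Layerings}
Call a finite graph \emph{flexible} if it is $2$-connected and is neither complete nor an odd cycle.

A \emph{$k$-layering} of a Borel graph $G$ has two ingredients. The first is a Borel equivalence relation on $X$ with finite classes, which we call \emph{cells}. The second is a Borel \emph{height} function $h$ from $X$ to a countable well-ordered set, constant on each cell. A \emph{lower neighbour} of $x$ is a neighbour of smaller height, and $\ell(x)$ denotes the number of these. We require the following.
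\begin{itemize}
\item[(L1)] Adjacent vertices in different cells have different heights.
\item[(L2)] For each cell $C$, either $C=\{x\}$ and $\ell(x)\le k-1$, or $G[C]$ is flexible and $\ell(x)+d_{G[C]}(x)\le k$ for all $x\in C$.
\end{itemize}

The \emph{cone} $D(x)$ is the smallest union of cells that contains $x$ and contains all lower neighbours of its members. It lies in the component of $x$. Since heights are well-ordered, K\H{o}nig's lemma shows that every cone is finite. The sizes of the cones need not be bounded.

\section{Extremal examples}\label{extremal}
For every $k\ge2$, Marks~\cite{marks} constructed a $k$-regular acyclic Borel graph with no Borel $k$-colouring. Such a graph is aperiodic and all its degree sums equal $2k$. Hence $2k-1$ cannot be increased in Theorem~\ref{borelore}, and the null set in Theorem~\ref{brooks} cannot be avoided. The latter theorem fails for $k=2$, since the graph of an irrational rotation of the circle has no Lebesgue measurable $2$-colouring. Some assumption on atoms is also needed, as a point mass shows.

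Theorem~\ref{borelore} handles all invariant measures at once. Without invariance, the number of measures has to be finite.

\begin{prop}
There are countably many atomless measures on $[0,1]$ such that, for any $k\ge2$, no partition into $k$ Borel sets is equitable for all of them.
\end{prop}
\begin{proof}
Take the restrictions of Lebesgue measure to the intervals with rational endpoints. A part of an equitable partition would occupy a proportion $1/k$ of every interval. This contradicts the Lebesgue density theorem.
\end{proof}

Kierstead and Kostochka~\cite{kkbrooks} showed that for $k\ge6$, every finite $K_{k+1}$-free graph with degree sums at most $2k+1$ is $k$-colourable. We do not know whether our result extends this far.

\begin{ques}
For $k\ge6$, does Theorem~\ref{brooks} hold with $2k+1$ in place of $2k$?
\end{ques}

\section{Deriving Theorems~\ref{borelore}, \ref{several} and~\ref{brooks}}\label{derive}
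\subsection{The auxiliary results for Theorems~\ref{several} and~\ref{brooks}}
The following is the central result of the paper. The parameter $y$ is needed only for Theorem~\ref{borelore}.

\begin{thm}\label{split}
Let $k,t\in\N$ and let $G$ be a Borel graph with a $k$-layering. Let $\pi:X\to Y$ be a Borel map to a standard Borel space which is constant on components. For each $j\in[t]$, let $(\mu_j^y)_{y\in Y}$ be a Borel family of atomless measures such that $\mu_j^y$ is concentrated on $\pi^{-1}(y)$. Then $G$ has a Borel $k$-colouring which is $\mu_j^y$-equitable for all $j\in[t]$ and all $y\in Y$.
\end{thm}

The next two lemmas supply the layerings.

\begin{lemma}\label{layer1}
Every Borel graph satisfying \eqref{ore} has a $k$-layering in which the cells are single vertices, the heights lie in $\{0,1,\dots,k\}$, and the vertices of height $0$ form a maximal independent set.
\end{lemma}

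\begin{lemma}\label{layer2}
Let $k\ge3$ and let $G$ be a $K_{k+1}$-free Borel graph in which $d(x)+d(y)\le2k$ for every edge $xy$. For every measure $\mu$ there is a $\mu$-conull Borel union $X'$ of components such that $G[X']$ has a $k$-layering.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{several} and~\ref{brooks}]
For Theorem~\ref{several}, apply Lemma~\ref{layer1} and then Theorem~\ref{split} with $Y$ a single point. For Theorem~\ref{brooks}, apply Lemma~\ref{layer2} with $\mu:=\mu_1+\dots+\mu_t$. Then apply Theorem~\ref{split} to $G[X']$, again with $Y$ a single point.
\end{proof}

\subsection{The auxiliary result for Theorem~\ref{borelore}}
Theorem~\ref{split} controls the part of the graph that invariant measures can detect. The next lemma deals with the remainder.

\begin{lemma}\label{compress}
Let $G$ be an aperiodic Borel graph which satisfies \eqref{ore} and has no invariant probability measure. Then $G$ has a Borel-equitable $k$-colouring.
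\end{lemma}

\begin{proof}[Proof of Theorem~\ref{borelore}]
By Lemma~\ref{compress} we may assume that $G$ has an invariant probability measure. Let $Y$ and $\pi$ be as in Theorem~\ref{ergodic}. Each $\nu\in Y$ is atomless, because all vertices of an infinite component have the same mass. By Lemma~\ref{layer1} and Theorem~\ref{split}, there is a Borel colouring with classes $C_1,\dots,C_k$ that is $\nu$-equitable for all $\nu\in Y$.

For $2\le i\le k$, apply Fact~\ref{basic}(iii) to $C_1$ and $C_i$ to obtain equidecomposable sets $A_i\subseteq C_1$ and $B_i\subseteq C_i$. Let $\nu\in Y$. Then $\nu(C_1\setminus A_i)=\nu(C_i\setminus B_i)$. If this value were positive, ergodicity would make both of the disjoint sets $[C_1\setminus A_i]_G$ and $[C_i\setminus B_i]_G$ conull. So the value is zero. It follows that
$$Z:=\bigcup_{i=2}^k\big([C_1\setminus A_i]_G\cup[C_i\setminus B_i]_G\big)$$
is null for every $\nu\in Y$, and hence for every invariant probability measure. Thus $G[Z]$ has no invariant probability measure.

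The sets $C_1\setminus Z,\dots,C_k\setminus Z$ are pairwise equidecomposable. Keep these classes outside $Z$, and colour $G[Z]$ using Lemma~\ref{compress}. Since $Z$ is a union of components, the result is a Borel-equitable $k$-colouring of $G$.
\end{proof}

\section{Topological and combinatorial tools}\label{tools}
Let $p$ be a prime and $N\in\N$. Write $K(p,N)$ for the join of $N+1$ copies of $\Z_p$. This is a finite simplicial complex whose points are formal sums $z=s_0g_0\oplus\dots\oplus s_Ng_N$, where $g_m\in\Z_p$, $s_m\ge0$ and $\sum_m s_m=1$. When $s_m=0$ the value of $g_m$ is ignored. For $a\in\Z_p$, the point $z+a$ is obtained by adding $a$ to each $g_m$. We need the following Borsuk--Ulam type theorem~\cite{bss,dold} (see also~\cite[Chapter~6]{mat}).

\begin{thm}\label{dold}
Let $p$ be a prime, $t\in\N$ and $N:=t(p-1)$. For $j\in[t]$ and $i\in\Z_p$, let $F_{j,i}:K(p,N)\to\mathbb R$ be continuous. Suppose that $F_{j,i+a}(z+a)=F_{j,i}(z)$ for all $j,i,a,z$. Then there is a point $z$ such that, for each $j\in[t]$, the $p$ numbers $F_{j,i}(z)$ are equal.
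\end{thm}

Given a finite graph $H$ and $f:V(H)\to\N_0$, we say that $H$ is \emph{strictly $f$-degenerate} if every non-empty subgraph $H'$ has a vertex $x$ with $d_{H'}(x)<f(x)$. Equivalently, $V(H)$ can be ordered so that each $x$ has fewer than $f(x)$ earlier neighbours. The next statement is the case of flexible graphs in the variable degeneracy theorem of Borodin, Kostochka and Toft~\cite{bkt}.

\begin{thm}[\cite{bkt}]\label{vardeg}
Let $H$ be flexible and let $f_1,\dots,f_p:V(H)\to\N_0$ satisfy $\sum_if_i(x)\ge d_H(x)$ for all $x$. Then either $V(H)$ has a partition into (possibly empty) sets $V_1,\dots,V_p$ such that each $H[V_i]$ is strictly $f_i$-degenerate, or there is an $i$ with $f_i(x)=d_H(x)$ for all $x$.
\end{thm}

A partial function $\sigma$ from $X$ to $X$ is \emph{one-ended} if there is no infinite sequence $x_0,x_1,\dots$ with $\sigma(x_{n+1})=x_n$ for all $n$.

\begin{thm}[Conley, Marks and Tucker-Drob~\cite{cmt}]\label{oneended}
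Let $G$ be a Borel graph.
\begin{itemize}
\item[(i)] For each Borel $R\subseteq X$ there is a one-ended Borel function $[R]_G\setminus R\to[R]_G$ that sends each vertex to a neighbour.
\item[(ii)] Suppose that $G$ is acyclic and that no component has exactly $0$ or $2$ ends. Then for every measure $\mu$ there are a $\mu$-conull Borel union $B$ of components and a one-ended Borel function $B\to B$ that sends each vertex to a neighbour.
\end{itemize}
\end{thm}

Our last tool combines Nadkarni's theorem~\cite{nad,becker} with a basic property of compressible sets~\cite{djk}.

\begin{thm}\label{nadkarni}
Let $G$ be a Borel graph and let $A$ be a Borel set meeting every component. Suppose that no Borel probability measure on $A$ gives equal values to all pairs of equidecomposable subsets of $A$. Then $A$ is equidecomposable with $X$.
\end{thm}

\section{Splitting layered graphs}\label{secsplit}
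\subsection{Outline of the proof of Theorem~\ref{split}}
Write $k=pq$ with $p$ prime. We divide $X$ into $p$ parts of equal measure, each of which has a $q$-layering, and then use induction.

Each vertex is given a preferred part. A greedy rule, described in Section~\ref{rule}, turns any list of preferences into a division with $q$-layered parts. Shifting all preferences by $a\in\Z_p$ shifts the outcome by $a$. We read the preferences off a point of $K(p,N)$. Changing one preference may alter the outcome at infinitely many vertices. However, the outcome at each vertex depends only on its finite cone. This is enough to make the measures of the parts continuous, so Theorem~\ref{dold} applies.

\subsection{The greedy rule}\label{rule}
Let $k=pq$ with $p$ prime, and fix a $k$-layering of $G$. Consider a cell $C$ and a tuple $f=(f_i)_{i\in\Z_p}$ of functions $C\to\N_0$. Call $\psi:C\to\Z_p$ \emph{$f$-admissible} if at least one of the following holds.
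\begin{itemize}
\item[(A1)] For each $i\in\Z_p$, the graph $G[\psi^{-1}(i)]$ is strictly $f_i$-degenerate.
\item[(A2)] $G[C]$ is flexible, $\psi$ takes a single value $i$, and $f_i(x)\ge d_{G[C]}(x)$ for all $x\in C$.
\end{itemize}
Suppose that
\begin{equation}\label{room}
\sum_{i\in\Z_p}f_i(x)\ge k-\ell(x)\quad\text{for all }x\in C.
\end{equation}
Then an $f$-admissible map exists. If $C=\{x\}$, then (L2) gives an $i$ with $f_i(x)\ge1$, and we set $\psi(x):=i$. If $G[C]$ is flexible, we use (L2) and Theorem~\ref{vardeg}. Let $\Psi(C,f)$ be the lexicographically first $f$-admissible map, where $\Z_p$ is ordered as $0,1,\dots,p-1$.

Given $\lambda:X\to\Z_p$, we define $\varphi_\lambda:X\to\Z_p$ by recursion on the height. Let $C$ be a cell, and suppose that $\varphi_\lambda$ is defined at all vertices of smaller height. For $x\in C$ and $i\in\Z_p$, let $\ell_i(x)$ be the number of lower neighbours $u$ of $x$ with $\varphi_\lambda(u)=i$, and put
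$$f_i(x):=\max\{0,\,q-\ell_i(x)\}.$$
Since $\sum_i\ell_i(x)=\ell(x)$, condition \eqref{room} holds. Let $g$ be the value of $\lambda$ at the first vertex of $C$, and set
\begin{equation}\label{defphi}
\varphi_\lambda|_C:=g+\Psi\big(C,(f_{g+i})_{i\in\Z_p}\big).
\end{equation}
Note that $\varphi_\lambda|_C$ is $f$-admissible.

\begin{lemma}\label{greedy}
The maps $\varphi_\lambda$ have the following properties.
\begin{itemize}
\item[(i)] $\varphi_\lambda(x)$ depends on $\lambda$ only through its restriction to $D(x)$.
\item[(ii)] $\varphi_{\lambda+a}=\varphi_\lambda+a$ for all $a\in\Z_p$.
\item[(iii)] If $\lambda$ is Borel then so is $\varphi_\lambda$, and $G[\varphi_\lambda^{-1}(i)]$ has a $q$-layering for every $i\in\Z_p$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from the recursion. For (ii), use induction on the height. Replacing $\lambda$ by $\lambda+a$ replaces $g$ by $g+a$ and, by induction, $f_i$ by $f_{i-a}$. So the tuple $(f_{g+i})_i$ in \eqref{defphi} is unchanged, and the right-hand side increases by $a$.

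The value $\varphi_\lambda(x)$ is computed by a fixed finite procedure from the ordered, labelled cone $D(x)$. Hence $\varphi_\lambda$ is Borel whenever $\lambda$ is. Fix $i$ and put $X_i:=\varphi_\lambda^{-1}(i)$. We define a layering of $G[X_i]$ whose heights are pairs, ordered lexicographically. Let $C$ be a cell meeting $X_i$. Under either (A1) or (A2), each $x\in C\cap X_i$ has $f_i(x)\ge1$, and so
\begin{equation}\label{exact}
\ell_i(x)=q-f_i(x).
\end{equation}

Suppose first that (A1) holds on $C$. Order $C\cap X_i$ so that each $x$ has fewer than $f_i(x)$ earlier neighbours. Make each of these vertices a cell, and give the $m$th vertex $x$ the height $(h(x),m)$. By \eqref{exact}, $x$ now has at most $q-1$ lower neighbours in $X_i$.

Otherwise (A2) holds, so $C\subseteq X_i$. Keep $C$ as a cell and give each $x\in C$ the height $(h(x),0)$. By \eqref{exact}, we have $\ell_i(x)+d_{G[C]}(x)\le q$.

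Thus (L2) holds with $q$ in place of $k$. Adjacent vertices in different new cells have different heights: the first coordinates differ if their old cells differ, and the second coordinates differ otherwise. So (L1) holds too.
\end{proof}

\subsection{Proof of Theorem~\ref{split}}\label{mainproof}
We use induction on $k$. In a $1$-layering there is no flexible cell, since a flexible graph has minimum degree at least $2$, and no vertex has a lower neighbour. By (L1) the graph has no edges, so the case $k=1$ is trivial.

Let $k=pq$ with $p$ prime, and set $N:=t(p-1)$ and $K:=K(p,N)$. A point $z=s_0g_0\oplus\dots\oplus s_Ng_N$ of $K$ divides $[0,1)$ into the intervals
$$I_m(z):=[s_0+\dots+s_{m-1},\ s_0+\dots+s_m)\qquad(0\le m\le N).$$
Define $\lambda_z(x):=g_m$ when $\iota(x)\in I_m(z)$. This is well defined, because $I_m(z)$ is empty when $s_m=0$. Write $\varphi_z:=\varphi_{\lambda_z}$. As in Lemma~\ref{greedy}(iii), the map $(z,x)\mapsto\varphi_z(x)$ is Borel. Therefore
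$$F^y_{j,i}(z):=\mu_j^y\big(\varphi_z^{-1}(i)\big)$$
is a Borel function of $(y,z)$ for all $j\in[t]$ and $i\in\Z_p$.

\begin{claim}\label{cont}
For all $y,j,i$, the function $F^y_{j,i}$ is continuous on $K$.
\end{claim}

It suffices to check this on each closed facet of $K$. So fix $g_0,\dots,g_N$ and let $z_n\to z$ within the corresponding facet. The endpoints of the intervals $I_m(z_n)$ converge to those of the intervals $I_m(z)$. Let $S$ be the finite set of vertices that $\iota$ sends to an endpoint of some $I_m(z)$. Then $[S]_G$ is countable, so it is null for the atomless measure $\mu_j^y$.

Let $x\notin[S]_G$. The cone $D(x)$ is finite and disjoint from $S$, so $\lambda_{z_n}$ agrees with $\lambda_z$ on $D(x)$ for all large $n$. By Lemma~\ref{greedy}(i), $\varphi_{z_n}(x)=\varphi_z(x)$ for all large $n$. The dominated convergence theorem now gives $F^y_{j,i}(z_n)\to F^y_{j,i}(z)$, which proves the claim.

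\medskip

We have $\lambda_{z+a}=\lambda_z+a$, so Lemma~\ref{greedy}(ii) yields $F^y_{j,i+a}(z+a)=F^y_{j,i}(z)$. Consider the Borel set
$$P:=\big\{(y,z)\in Y\times K:\ F^y_{j,i}(z)=\mu_j^y(X)/p\ \text{ for all }j\in[t],\ i\in\Z_p\big\}.$$
For each $y$, the section $\{z:(y,z)\in P\}$ is compact by Claim~\ref{cont} and non-empty by Theorem~\ref{dold}. By the Arsenin--Kunugui uniformisation theorem~\cite[Theorem~18.18]{kechris}, there is a Borel map $y\mapsto z(y)$ with $(y,z(y))\in P$ for all $y$.

Define the Borel map $\lambda$ by $\lambda(x):=\lambda_{z(\pi(x))}(x)$, and let $X_i:=\varphi_\lambda^{-1}(i)$. Each set $\pi^{-1}(y)$ is a union of components, so Lemma~\ref{greedy}(i) shows that $\varphi_\lambda$ agrees with $\varphi_{z(y)}$ on it. As $\mu_j^y$ is concentrated on this set,
\begin{equation}\label{parts}
\mu_j^y(X_i)=\mu_j^y(X)/p\quad\text{for all }y,j,i.
\end{equation}

By Lemma~\ref{greedy}(iii), each $G[X_i]$ has a $q$-layering. The restrictions of $\pi$ and of the measures $\mu_j^y$ to $X_i$ satisfy the hypotheses of the theorem. By induction, $G[X_i]$ has a Borel $q$-colouring in which each class has $\mu_j^y$-measure $\mu_j^y(X_i)/q$, for all $j$ and $y$. Use disjoint sets of colours on the different parts $X_i$. This gives a Borel $k$-colouring of $G$, and by \eqref{parts} every class has $\mu_j^y$-measure $\mu_j^y(X)/k$. \qed

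\section{The layering and recolouring results}\label{seclayer}
\subsection{Proof of Lemma~\ref{layer1}}
By \eqref{ore}, the set $U$ of vertices of degree at least $k$ is independent. Apply Fact~\ref{basic}(i) to the graph induced by the vertices that are neither in $U$ nor adjacent to $U$. This extends $U$ to a Borel maximal independent set $M$. All vertices outside $M$ have degree less than $k$, so $G[X\setminus M]$ has a Borel colouring $\chi$ with colours $1,\dots,k$.

Let the cells be single vertices, and set $h:=0$ on $M$ and $h:=\chi$ elsewhere. Then (L1) holds. Vertices of $M$ have no lower neighbours, and the other vertices have at most $k-1$ neighbours in total. So (L2) holds as well. \qed

\subsection{Proof of Lemma~\ref{layer2}}
We use the same decomposition as the proof of the measurable Brooks theorem in~\cite{cmt}.

Let $L$ be the set of vertices of degree less than $k$. A vertex of degree greater than $k$ has all its neighbours in $L$. Hence $G$ is $k$-regular outside $[L]_G$. By Fact~\ref{basic}(ii), there is a Borel maximal family $\mathcal F$ of disjoint finite subsets of $X\setminus[L]_G$ that induce flexible graphs. Let $R$ be the union of $L$ and the members of $\mathcal F$, and set $W:=X\setminus[R]_G$. Then $G[W]$ is $k$-regular and has no flexible induced subgraph.

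\begin{claim}\label{trees}
$G[W]$ has an acyclic Borel spanning subgraph $T$ with the same components as $G[W]$, in which every component has at least three ends.
\end{claim}

Every finite $2$-connected induced subgraph of $G[W]$ is an odd cycle or a clique on at most $k$ vertices. Suppose that $G[W]$ has an infinite block, and fix an edge $e$ in it. Each vertex of the block lies on a cycle through $e$. Taking unions of such cycles gives an infinite, strictly increasing chain of finite $2$-connected induced subgraphs. This is impossible, since the cliques have bounded size and a cycle has no proper $2$-connected subgraph. So each block is an odd cycle or a clique on at most $k$ vertices.

As $k\ge3$, a vertex has at most $k-1$ neighbours in any one block. It therefore lies in at least two blocks. Choose a spanning tree in every block and let $T$ be the union of these trees. Then $T$ is acyclic, has the same components as $G[W]$, and has minimum degree at least $2$.

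Each component of $T$ contains a vertex of degree at least $3$. This is clear if all its blocks are single edges. Otherwise the spanning tree of some block has a vertex of degree at least $2$, and this vertex lies in a further block. A tree with no leaves and a vertex of degree at least $3$ has at least three ends, so the claim follows.

\medskip

Apply Theorem~\ref{oneended}(i) to $G$ and $R$, and apply Theorem~\ref{oneended}(ii) to $T$ and the restriction of $\mu$ to $W$. Together they give a $\mu$-conull Borel union $X'\supseteq[R]_G$ of components and a one-ended Borel function $\sigma:X'\setminus R\to X'$ that sends each vertex to a neighbour.

For $x\in X'\setminus R$, let $\rho(x)$ be the largest $n\in\N_0$ such that $x=\sigma^n(u)$ for some $u$. This is finite by K\H{o}nig's lemma. Moreover, $\rho(\sigma(x))>\rho(x)$ whenever $\sigma(x)\notin R$.

The cells are the members of $\mathcal F$ and the remaining single vertices of $X'$. Apply Fact~\ref{basic}(i) to the adjacency graph of the cells, representing each cell by its first vertex. We obtain a Borel map $\chi:X'\to\N$ which is constant on cells and differs on adjacent cells. Define
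$$h(x):=\begin{cases}(0,\rho(x),\chi(x))&\text{if }x\notin R,\\(1,0,\chi(x))&\text{if }x\in R,\end{cases}$$
with the lexicographic order. Then (L1) holds. To verify (L2), we consider the four kinds of vertex.
\begin{itemize}
\item A vertex of $L$ has at most $k-1$ neighbours.
\item A vertex $x$ in a set $C\in\mathcal F$ has degree $k$, so $\ell(x)+d_{G[C]}(x)\le k$.
\item A vertex $x\notin R$ of degree $k$ has the higher neighbour $\sigma(x)$, so $\ell(x)\le k-1$.
\item A vertex of degree greater than $k$ lies outside $R$ and has all its neighbours in $R$. So it has no lower neighbours.
\end{itemize}
Hence we have a $k$-layering of $G[X']$. \qed

\subsection{Proof of Lemma~\ref{compress}}
We first find a Borel $k$-colouring in which every vertex is close to every colour. Take the layering from Lemma~\ref{layer1}, and let $M$ be the set of vertices of height $0$.

Let $x\in X$. Its component is infinite, so there are vertices at distances $0,3,\dots,3(k-1)$ from $x$. Each of them lies in $M$ or has a neighbour in $M$. Thus the ball of radius $3k$ around $x$ contains at least $k$ vertices of $M$.

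By Fact~\ref{basic}(i), applied to a power of $G$, there is a Borel maximal set $S$ of vertices at pairwise distances greater than $6k$. The balls of radius $3k$ around the vertices of $S$ are disjoint. In each such ball, give the first $k$ vertices of $M$ the colours $1,\dots,k$. Give the rest of $M$ colour $1$. Then colour the other vertices in order of height, each with the least colour not used on its lower neighbours. In the resulting Borel $k$-colouring, every vertex is within distance $9k$ of every class.

Let $A$ be a class. It suffices to show that $A$ is equidecomposable with $X$. If it is not, Theorem~\ref{nadkarni} gives a probability measure $\nu$ on $A$ that takes equal values on equidecomposable subsets of $A$. Let $r(x)$ be the first of the vertices of $A$ nearest to $x$. By \eqref{ore} the degrees are bounded, so the fibres of $r$ have bounded size. Therefore
$$\mu(B):=\int_A|B\cap r^{-1}(a)|\,d\nu(a)$$
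defines a finite non-zero measure on $X$.

Let $\theta:B\to B'$ be a Borel bijection that keeps each vertex in its component. Split $B$ into finitely many Borel sets $Q$ on which both $r$ and $r\circ\theta$ are injective. For each $Q$, the sets $r(Q)$ and $r(\theta(Q))$ are equidecomposable, so
$$\mu(Q)=\nu(r(Q))=\nu(r(\theta(Q)))=\mu(\theta(Q)).$$
Summing over $Q$ gives $\mu(B)=\mu(B')$. Thus $\mu/\mu(X)$ is an invariant probability measure, a contradiction. \qed

\section{Proof of Theorem~\ref{finite}}\label{secfinite}
Take the layering $h$ of $G$ from Lemma~\ref{layer1}. It has $k+1$ possible heights, and $G$ has maximum degree at most $2k-1$. So each vertex lies in at most
$$\sum_{i=0}^k(2k-1)^i\le(2k)^k=:D$$
cones. The same bound holds in every induced subgraph.

Write $w_j(A):=\sum_{x\in A}w_j(x)$. We prove the following statement by induction on $m$; the case $m=k$ gives the theorem.

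\begin{claim}
Let $H$ be an induced subgraph of $G$ in which each vertex has at most $m-1$ lower neighbours. Then $H$ has an $m$-colouring whose classes $C$ satisfy $|w_j(C)-w_j(V(H))/m|\le(m-1)Dt$ for all $j\in[t]$.
\end{claim}

If $m=1$ then $H$ has no edges. Otherwise write $m=pq$ with $p$ prime, set $N:=t(p-1)$, and let $V(H)=\{v_1,\dots,v_n\}$. Choose $U_1,\dots,U_n$ independently, with $U_b$ uniform on $[(b-1)/n,b/n)$. Given $z\in K(p,N)$, let the random label $\lambda(v_b)$ be the element of $\Z_p$ attached to the interval of $z$ that contains $U_b$, as in Section~\ref{mainproof}. Apply the rule of Section~\ref{rule} to $H$, and put
$$F_{j,i}(z):=\mathbb E\,w_j\big(\varphi_\lambda^{-1}(i)\big).$$
This is a polynomial in the probabilities $\mathbb P(\lambda(v_b)=g)$, which depend continuously on $z$. By Lemma~\ref{greedy}(ii) and Theorem~\ref{dold}, there is a $z$ with $F_{j,i}(z)=w_j(V(H))/p$ for all $j$ and $i$.

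For this $z$ there are at most $N$ cuts, so all but at most $N$ of the labels are deterministic. By Lemma~\ref{greedy}(i), any two possible outcomes $\varphi_\lambda$ differ on at most $ND$ vertices. Fix one outcome. Each of its $p$ parts has $w_j$-weight within $ND$ of $w_j(V(H))/p$. By (A1), each vertex has at most $q-1$ lower neighbours in its own part.

Apply the induction hypothesis to each part, using disjoint sets of colours. The weight of every resulting class differs from $w_j(V(H))/m$ by at most
$$ND/q+(q-1)Dt\le(p+q-2)Dt\le(m-1)Dt,$$
as required. \qed

\end{document}
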